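\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{Definition}{Definition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}{Theorem}[section]
\newenvironment{Proof}{\noindent\textbf{Proof.}}{\hfill$\square$\medskip}

\newcommand{\I}{\mathcal I}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E_\Lambda}
\newcommand{\Lie}{\mathcal L}
\newcommand{\g}{\mathfrak g}
\newcommand{\ip}{\mathbin{\lrcorner}}

\begin{document}

\title{Admissible Forms and Noether's Theorem\\ on Contact Manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Preface}

The monograph \cite{BGG} of Bryant, Griffiths and Grossman organizes the
study of first-order scalar variational problems around the
Poincar\'e-Cartan form. Its central general result about this form is a
version of Noether's theorem \cite[Theorem 1.3]{BGG}, which the book
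applies to minimal hypersurfaces and to conformally invariant equations,
and seeks to extend in its last chapter. We take this to be the main
theorem of the book; its classification results are not our subject.

We give a simpler proof of the theorem, starting from the definitions.
The proof also removes the assumption, made in the original argument,
that there is a global contact form.

\section*{Introduction}

A first-order variational problem for a function $z(x^1,\ldots,x^n)$ is
specified by an integral
$$
  \int L(x,z,\nabla z)\,dx .
$$
Noether \cite{Noether} found that the infinitesimal transformations
preserving such an integral, up to boundary terms, correspond to
conservation laws of its Euler-Lagrange equation. To make this
correspondence contact-invariant, one replaces the space of the variables
$(x,z,\nabla z)$ by a contact manifold $M^{2n+1}$, the integrand by an
$n$-form $\Lambda$, and the equation by a differential ideal $\E$. The
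class of $\Lambda$ determines a closed $(n+1)$-form $\Pi$, divisible by
the contact form $\theta$. The theorem says that $v\mapsto v\ip\Pi$
identifies the symmetries of $\Pi$ with $H^n(\E)$, and the symmetries of
the class of $\Lambda$ with the proper conservation laws.

Call an $n$-form {\em admissible} if its exterior derivative is divisible
by $\theta$. Every $n$-form is congruent modulo $\theta$ to exactly one
admissible form; this is the fact by which $\Pi$ is defined. Our proof
rests on one further observation.
\begin{quote}{\em
  For every contact vector field $v$, whether or not it is a symmetry,
  the form $v\ip\Pi$ is admissible.}
\end{quote}
Closed forms are admissible too. Hence a closed form that is merely
congruent to $v\ip\Pi$ must equal it. This gives both the passage from
conservation laws to symmetries and the global half of the theorem.

In \S1 we prove the existence and uniqueness of admissible forms, and in
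\S2 we define the spaces to be compared. The theorem is stated and proved
in \S3.

\medskip

The closest earlier proof is the one in \cite[\S1.3]{BGG}. It describes
contact vector fields in Pfaff coordinates, and uses the decomposition of
forms into primitive parts. For surjectivity it renormalizes the generator
$\Psi$ of $\E$ and combines three congruences to identify the coefficients
of a conservation law. For the global statement it proves a separate
vanishing theorem for the cohomology of the contact ideal, and inserts
this in two long exact sequences. None of these steps is needed here. Of
the symplectic linear algebra we keep only Lemma~\ref{linear}, which the
definition of $\Pi$ already calls for, and we prove it by Leibniz's rule
and a count of dimensions.

Before \cite{BGG}, Lychagin \cite{Lychagin} had obtained a Noether
correspondence for Monge-Amp\`ere equations of divergence type, by means
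of his calculus of effective forms and its Euler operator; see also
\cite{KLR}. Versions on higher jet spaces, with regularity hypotheses on
the prolonged equations, are in \cite{Olver} and \cite{FGS}, and the
latter compares the various approaches.

Our preliminary statements are all known. Lemma~\ref{linear} is the
classical divisibility theorem associated with Lepage and Lefschetz. Its
proof is a dual form of the induction in \cite[Proposition 1.1]{BGG}, an
argument which, as we recall, Bryant credits to Calabi.
Proposition~\ref{unique} is due to Rumin \cite{Rumin}, and underlies
\cite[Theorem 1.1]{BGG}. Case \cite{Case} systematically uses canonical
representatives of this kind in place of equivalence classes, and the word
``admissible'' is borrowed from \cite[\S4.2]{BGG}. Lemma~\ref{contact} is
a coordinate-free form of Lie's description of contact vector fields. What
we add is the deduction of Noether's theorem from the admissibility of
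$v\ip\Pi$.

\medskip

We fix some notation. Throughout, $(M,I)$ is a contact manifold of
dimension $2n+1$, with $n\geq2$. Thus $I\subset T^*M$ is a line bundle
whose local generators $\theta$ satisfy $\theta\wedge(d\theta)^n\neq0$;
equivalently, $d\theta$ is non-degenerate on the hyperplane field
$I^\perp=\ker\theta$. The letter $\theta$ always denotes a {\em local}
generator. We write $\K$ for the ideal of forms $\kappa$ on $M$ that are
locally divisible by $\theta$, that is, satisfy $\theta\wedge\kappa=0$.
The {\em contact ideal} $\I$ consists of the forms that can locally be
written $\theta\wedge\alpha+d\theta\wedge\beta$. A superscript on an ideal
selects a degree. A vector field $v$ is {\em contact} if $\Lie_v\theta$ is
a multiple of $\theta$, and $\g_I$ is the Lie algebra of such fields.

\section{Lagrangians and Admissible Forms}

This section constructs the Poincar\'e-Cartan form. We begin with two
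identities. Differentiating $\theta\wedge\kappa=0$ gives
\begin{equation}
  \theta\wedge d\kappa=d\theta\wedge\kappa\qquad\mbox{for }\kappa\in\K .
\label{swap}
\end{equation}
Next, the formula $d\theta\wedge\beta=\theta\wedge d\beta+d(\theta\wedge\beta)$,
applied to each piece of a form cut up by a partition of unity, gives
\begin{equation}
  \I^k=\K^k+d\K^{k-1}.
\label{ideal}
\end{equation}

\begin{Lemma}
For $1\leq j\leq n$, multiplication by $(d\theta)^j$ is at each point an
isomorphism from $\K^{n+1-j}$ to $\K^{n+1+j}$.
\label{linear}
\end{Lemma}
\begin{Proof}
At a point, the two spaces have dimensions $\binom{2n}{n-j}$ and
$\binom{2n}{n+j}$. These are equal, so it is enough to prove surjectivity.
Complete $\theta$ to a basis of covectors. Up to a scalar, each basis
monomial of $\K^{n+1+j}$ is obtained from the volume form
$\theta\wedge(d\theta)^n$ by contracting with $n-j$ dual basis vectors,
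all lying in $I^\perp$. By Leibniz's rule, such a contraction takes a
multiple of $\theta\wedge(d\theta)^m$ to a multiple of
$\theta\wedge(d\theta)^{m-1}$. The monomial is therefore a multiple of
$\theta\wedge(d\theta)^j$.
\end{Proof}

\begin{Definition}
A form $\Phi\in\Omega^n(M)$ is {\em admissible} if $d\Phi\in\K$.
\end{Definition}

\begin{Proposition}
Every $n$-form $\Phi$ on $M$ is congruent modulo $\K$ to exactly one
admissible form.
\label{unique}
\end{Proposition}
\begin{Proof}
For $\kappa\in\K^n$, (\ref{swap}) shows that $\Phi+\kappa$ is admissible
precisely when
$$
  d\theta\wedge\kappa=-\theta\wedge d\Phi .
$$
By Lemma~\ref{linear} with $j=1$, this has a unique local solution
$\kappa$. Uniqueness makes the local solutions agree on overlaps.
\end{Proof}

A {\em Lagrangian} is a form $\Lambda\in\Omega^n(M)$, and $[\Lambda]$ is
its class modulo
\begin{equation}
  \I^n+d\Omega^{n-1}(M)=\K^n+d\Omega^{n-1}(M).
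\label{null}
\end{equation}

\begin{Definition}
The {\em Poincar\'e-Cartan form} $\Pi$ of $\Lambda$ is the exterior
derivative of the admissible form congruent to $\Lambda$ modulo $\K$.
\end{Definition}

This is the form $d(\Lambda-\theta\wedge\beta)$ of \cite[\S1.1]{BGG}. It
is unchanged when an exact form or an element of $\K^n$ is added to
$\Lambda$, so it depends only on $[\Lambda]$. The same will be true of
everything below. We may therefore assume from now on that $\Lambda$ is
itself admissible, so that
$$
  \Pi=d\Lambda,\qquad \theta\wedge\Pi=0 .
$$

\section{Symmetries and Conservation Laws}

We now recall the objects that appear in the theorem. Locally
$\Pi=\theta\wedge\Psi$, where the $n$-form $\Psi$ is determined up to a
non-zero factor and an element of $\K$.

\begin{Definition}
The {\em Euler-Lagrange system} $\E$ is the ideal of forms that lie
locally in the algebraic ideal generated by $\theta$, $d\theta$ and
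$\Psi$. The Lagrangian is {\em non-degenerate} if, at each point, the only
covectors $\xi$ with $\xi\wedge\Pi=0$ are the multiples of $\theta$.
\end{Definition}

In the non-degenerate case $\Pi$ vanishes nowhere. The ideal $\E$ is
closed under $d$, because Lemma~\ref{linear} makes $\theta\wedge d\Psi$ a
multiple of $\theta\wedge d\theta$, so that $d\Psi\in\I$. Below degree $n$
it agrees with $\I$. Thus (\ref{ideal}) gives $d\E^{n-1}=d\K^{n-1}$, and
\begin{equation}
  H^n(\E)=\{\Phi\in\E^n: d\Phi=0\}\,/\,d\K^{n-1}.
\label{cohomology}
\end{equation}

A {\em conservation law} is an $(n-1)$-form $\varphi$ with
$d\varphi\in\E$. The space $\bar{\mathcal C}$ of {\em proper conservation
laws} consists of these forms, taken modulo $\E^{n-1}$ and modulo closed
forms; equivalently, it is $H^{n-1}(\Omega^*(M)/\E)$ modulo the image of
$H^{n-1}_{dR}(M)$. The map $\varphi\mapsto[d\varphi]$ identifies
$\bar{\mathcal C}$ with the subspace of $H^n(\E)$ formed by the classes
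whose representatives are exact on $M$.

The two Lie algebras of symmetries are
\begin{align*}
  \g_\Pi&=\{v:\Lie_v\Pi=0\},\\
  \g_{[\Lambda]}&=\{v\in\g_I:\Lie_v\Lambda\in\I^n+d\Omega^{n-1}(M)\}.
\end{align*}
In the first, $v$ ranges over all vector fields on $M$. The second depends
only on $[\Lambda]$, since contact vector fields preserve the space
(\ref{null}).

\section{Noether's Theorem}

\begin{Theorem}[{\cite[Theorem 1.3]{BGG}}]
If $\Lambda$ is a non-degenerate Lagrangian on $(M,I)$, then
$\eta(v)=[v\ip\Pi]$ defines a linear isomorphism
$$
  \eta:\g_\Pi\to H^n(\E).
$$
Moreover, $\g_{[\Lambda]}\subseteq\g_\Pi$ and
$\eta(\g_{[\Lambda]})=\bar{\mathcal C}$.
\label{noether}
\end{Theorem}

The proof needs one fact about contact vector fields.

\begin{Lemma}
Every vector field $u$ on $M$ is congruent modulo sections of $I^\perp$ to
exactly one contact vector field.
\label{contact}
\end{Lemma}
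\begin{Proof}
For a section $w$ of $I^\perp$ we have $\Lie_w\theta=w\ip d\theta$. So
$u+w$ is contact precisely when $w\ip d\theta=-\Lie_u\theta$ on $I^\perp$.
As $d\theta$ is non-degenerate there, this has a unique local solution
$w$, and the local solutions agree on overlaps.
\end{Proof}

\noindent\textbf{Proof of Theorem \ref{noether}.}
{\em Step 1: Contact vector fields give admissible forms.}
For any vector field $v$ we have $d(v\ip\Pi)=\Lie_v\Pi$ and
\begin{equation}
  v\ip\Pi\equiv\theta(v)\Psi\pmod{\K}.
\label{leading}
\end{equation}
Hence $v\ip\Pi$ lies in $\E^n$, and it is closed exactly when
$v\in\g_\Pi$. This shows that $\eta$ is well defined. Applying $\Lie_v$ to
$\theta\wedge\Pi=0$ gives
$$
  \boxed{\ \theta\wedge d(v\ip\Pi)=-(\Lie_v\theta)\wedge\Pi .\ }
$$
The right side vanishes if $v$ is contact and, by non-degeneracy, only
then. So $v\ip\Pi$ is admissible if and only if $v\in\g_I$. Since closed
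forms are admissible, we obtain $\g_\Pi\subseteq\g_I$, and
Proposition~\ref{unique} yields:
\begin{quote}
$(*)$\quad{\em If $v\in\g_I$, then a closed form congruent to $v\ip\Pi$
modulo $\K$ is equal to $v\ip\Pi$.}
\end{quote}

\noindent{\em Step 2: Every class comes from a symmetry.}
Let $\Phi\in\E^n$ be closed. Locally $\Phi$ is a multiple of $\Psi$ modulo
$\I$, so by (\ref{leading}) and a partition of unity there is a vector
field $v$ on $M$ with $\Phi\equiv v\ip\Pi\pmod{\I}$. This congruence
involves only $\theta(v)$, so by Lemma~\ref{contact} we may take $v$ to be
contact. By (\ref{ideal}), there is $\sigma\in\K^{n-1}$ with
$$
  \Phi-d\sigma\equiv v\ip\Pi\pmod{\K}.
$$
The left side is closed, so $(*)$ makes this an equality. Therefore
$v\in\g_\Pi$ and $\eta(v)=[\Phi]$.

\medskip
\noindent{\em Step 3: The symmetry is unique.}
Suppose $v\in\g_\Pi$ and $\eta(v)=0$. By (\ref{cohomology}),
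$v\ip\Pi=d\sigma$ for some $\sigma\in\K^{n-1}$. Multiplying by $\theta$,
and using (\ref{leading}) and (\ref{swap}), we get
$$
  \theta(v)\,\Pi=d\theta\wedge\sigma .
$$
But (\ref{swap}) also gives $d\theta\wedge\Pi=\theta\wedge d\Pi=0$, so
$(d\theta)^2\wedge\sigma=0$. By Lemma~\ref{linear} with $j=2$, $\sigma=0$.
Hence $\theta(v)=0$, and since $v$ is contact, Lemma~\ref{contact} gives
$v=0$.

\medskip
\noindent{\em Step 4: The proper conservation laws.}
Let $v\in\g_I$. We have $\Lie_v\Lambda=v\ip\Pi+d(v\ip\Lambda)$, so by
(\ref{null}), $v\in\g_{[\Lambda]}$ if and only if $v\ip\Pi$ is congruent
modulo $\K$ to an exact form. By $(*)$, this holds if and only if
$v\ip\Pi$ is exact, that is, if and only if $v\in\g_\Pi$ and
$\eta(v)\in\bar{\mathcal C}$. With Step 2, this gives
$\eta(\g_{[\Lambda]})=\bar{\mathcal C}$.
\hfill$\square$

\bigskip

Step 4 also produces the conserved form. If $v\in\g_{[\Lambda]}$ and
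$\Lie_v\Lambda\equiv d\gamma\pmod{\K}$, then $(*)$ shows that
$$
  \boxed{\ \varphi=\gamma-v\ip\Lambda\ }
$$
satisfies $d\varphi=v\ip\Pi$ on all of $M$.

Non-degeneracy was used only to prove $\g_\Pi\subseteq\g_I$, and to cancel
$\Pi$ in Step 3. For an {\em arbitrary} Lagrangian, the same proof shows
that $\eta$ maps $\g_\Pi\cap\g_I$ onto $H^n(\E)$ and $\g_{[\Lambda]}$ onto
$\bar{\mathcal C}$. Its kernel consists of the fields that vanish on the
open set where $\Pi\neq0$. In particular, the theorem holds for
$\g_\Pi\cap\g_I$ whenever that set is dense.

\medskip
\noindent\textbf{Example.}
On $\mathbf R^5$ with $\theta=dz-p\,dx-q\,dy$, the degenerate Lagrangian
$-\frac12p^2\,dx\wedge dy$ has $\Pi=\theta\wedge dp\wedge dy$, and its
Euler-Lagrange equation is $z_{xx}=0$. For any function $f(y)$, the field
$v=f\,\partial_z+f'\,\partial_q$ is contact, and
$$
  v\ip\Pi=f\,dp\wedge dy=d(fp\,dy).
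$$
So $fp\,dy$ is a proper conservation law, and it is non-trivial unless
$f=0$. The field $\partial_q$ satisfies $\partial_q\ip\Pi=0$ but is not
contact. Thus the restriction to $\g_I$ cannot be omitted in the
degenerate case.

\begin{thebibliography}{BGG03}

\bibitem[BGG03]{BGG}
R.~Bryant, P.~Griffiths, and D.~Grossman, {\em Exterior Differential
Systems and Euler-Lagrange Partial Differential Equations}, University of
Chicago Press, 2003; arXiv:math/0207039.

\bibitem[Cas21]{Case}
J.~S.~Case, {\em The bigraded Rumin complex via differential forms},
arXiv:2108.13911.

\bibitem[FGS15]{FGS}
E.~Fiorani, S.~Germani, and A.~Spiro, {\em Lie algebras of conservation
laws of variational partial differential equations}, arXiv:1505.04258.

\bibitem[KLR07]{KLR}
A.~Kushner, V.~Lychagin, and V.~Rubtsov, {\em Contact Geometry and
Non-linear Differential Equations}, Cambridge University Press, 2007.

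\bibitem[Lyc79]{Lychagin}
V.~V.~Lychagin, {\em Contact geometry and non-linear second-order
differential equations}, Russian Math. Surveys \textbf{34} (1979), no.~1,
149--180.

\bibitem[Noe18]{Noether}
E.~Noether, {\em Invariante Variationsprobleme}, Nachr. Ges. Wiss.
G\"ottingen, Math.-Phys. Kl. (1918), 235--257.

\bibitem[Olv93]{Olver}
P.~J.~Olver, {\em Applications of Lie Groups to Differential Equations},
2nd ed., Springer, 1993.

\bibitem[Rum94]{Rumin}
M.~Rumin, {\em Formes diff\'erentielles sur les vari\'et\'es de contact},
J. Differential Geom. \textbf{39} (1994), 281--330.

\end{thebibliography}

\end{document}
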